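\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1}: }{\hfill$\Box$\par\vspace{0.4cm}}
\newenvironment{remark}{\noindent\textbf{\emph{Remark}}: }{\par\vspace{0.4cm}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\title{On the number of affine subspaces needed to represent\\ a Boolean function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Every Boolean function of $n$ variables is a sum modulo 2 of indicators of affine subspaces, and it is a problem of both coding theory and circuit complexity to find how many summands are needed. We prove that the answer is $(4+o(1))2^n/n^2$, the value predicted by the sphere-covering bound.

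\medskip\noindent
A \emph{flat} is a nonempty affine subspace $E$ of $\F^n$. Its indicator $1_E$ is a product of affine functions. The \emph{length} $\ell(f)$ of $f:\F^n\to\F$ is the least $r$ such that
$$f=1_{E_1}+\dots+1_{E_r}$$
for some flats $E_1,\dots,E_r$, and we put
$$\ell(n)=\max_f\ell(f).$$
Consider the binary code whose parity-check matrix is the incidence matrix of the points and the flats of $\F^n$. The coset with syndrome $f$ has minimum weight $\ell(f)$, so $\ell(n)$ is the covering radius of this code (see \cite{CHLL}). The number $\ell(f)$ is also the least top fan-in of an XOR--AND--XOR circuit computing $f$. In logic synthesis these representations are called exclusive-or sums of pseudoproducts (see \cite{IHKS}).

\medskip\noindent
There are $2^{n^2/4+O(n)}$ flats, so counting gives $\ell(n)\geq(4-o(1))2^n/n^2$. When only subcubes are allowed, Kirichenko showed that $O(2^n\log n/n)$ summands suffice (see \cite{KIR}). Selezneva studied arbitrary flats and obtained the order of magnitude $\ell(n)=\Theta(2^n/n^2)$ (see \cite{SEL1,SEL2}). To our knowledge, it was not known whether $n^2\ell(n)/2^n$ has a limit.

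\medskip\noindent
Section \ref{general} contains a general lemma on entropy, which we deduce from the theorem of Gowers, Green, Manners and Tao on Marton's conjecture \cite{GGMT}. In section \ref{sums}, we show that certain sums of random products of linear forms almost determine their summands. With these tools we lower the degree of a function by one:

\begin{theorem}\label{layer}
For every $\eps>0$ there is $m_0$ with the following property. Let $m\geq m_0$, $m/3\leq d\leq 2m/3$ and $k\geq\eps m$. Let $f(y,x)$ be a Boolean function on $\F^k\times\F^m$ of degree at most $d$ in $x$. Then one obtains a function of degree at most $d-1$ in $x$ by adding to $f$ at most
$$(1+\eps)\frac{2^k\binom md}{d(m-d)}$$
functions $1_E(y)\lambda_1(x)\cdots\lambda_d(x)$, where $E$ is a flat of $\F^k$ and $\lambda_1,\dots,\lambda_d$ are independent linear forms.
\end{theorem}

\noindent Summing over the degrees, we find an upper bound which matches the counting bound:

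\begin{theorem}\label{main}
As $n\to\infty$,
$$\ell(n)=(4+o(1))\frac{2^n}{n^2},$$
and almost all Boolean functions of $n$ variables have length $(4+o(1))2^n/n^2$.
\end{theorem}

\noindent In the last section we obtain the same estimate for the total number of gates of XOR--AND--XOR circuits.

\section{A general lemma on entropy}\label{general}

Logarithms are in base 2. We write $H(\cdot)$ for entropy and $I(\cdot\,;\cdot)$ for mutual information (see \cite{CT}). In this section, $W$ is a finite vector space over $\F$ and $G$ is a finite group acting linearly on $W$.

\begin{definition}
A random vector $S$ of $W$ is invariant if $gS$ has the same law as $S$ for all $g\in G$.
\end{definition}

\begin{definition}
The Ruzsa distance between two probability laws $\mu$ and $\nu$ on $W$ is
$$\rd[\mu;\nu]=H(\mu*\nu)-\tfrac12H(\mu)-\tfrac12H(\nu).$$
In this notation, a subspace stands for the uniform law on it.
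\end{definition}

\noindent The Ruzsa distance is symmetric and satisfies the triangle inequality (see \cite{GGMT}). We use the following result.

\begin{theorem}[see {\cite[Theorem 1.8]{GGMT}}]\label{pfr}
For all laws $\mu$ and $\nu$ on $W$, there is a subspace $U$ of $W$ such that
$$\rd[\mu;U]+\rd[\nu;U]\leq11\,\rd[\mu;\nu].$$
\end{theorem}

Let $S$ be a random vector of $W$, let $S_1,S_2,\dots$ be independent copies of $S$, and let $C$ be a random vector of $W$ independent of them. For $B\geq1$ we define
\begin{eqnarray*}
h_B&=&H(S_1\mid S_1+S_2,\dots,S_1+S_B),\\
I_B(C)&=&I(C;S_1+C,\dots,S_B+C)\ =\ H(S_1+C,\dots,S_B+C)-BH(S).
\end{eqnarray*}
The sequence $h_B$ is non-increasing and $h_1=H(S)$. We have
\begin{equation}\label{easy}
H(C)-h_B\leq I_B(C)\leq B\,I_1(C).
\end{equation}
The upper bound is the subadditivity of entropy. For the lower bound, note that the vectors $S_i+C$ determine the vectors $S_1+S_i$, and that together with $S_1$ they determine $C$.

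The idea of combining theorem \ref{pfr} with a symmetry group is taken from the work of Abbe, Sandon, Shashkov and Viazovska on Reed--Muller codes \cite{ASSV}.

\begin{lemma}\label{stable}
Let $S$ be invariant, let $B\geq1$ and put $\eta=h_B-h_{2B}$. There is a $G$-stable subspace $U$ of $W$ such that
$$\dim U\leq h_B+24\eta$$
and such that, whenever $C$ takes its values in a complement of $U$,
$$I_B(C)\geq H(C)-24\eta.$$
\end{lemma}

\begin{proof}
Let $T=(S_1+S_i)_{2\leq i\leq B}$ and $T'=(S_{B+1}+S_{B+i})_{2\leq i\leq B}$. Let $\mu_t$ be the law of $S_1$ given $T=t$. We have
$$h_{2B}=H(S_1\mid T,T',S_1+S_{B+1})=2h_B-H(S_1+S_{B+1}\mid T,T'),$$
so $\E\,\rd[\mu_T;\mu_{T'}]=\eta$. Fix a value $t'$ such that $\E\,\rd[\mu_T;\mu_{t'}]\leq\eta$. The triangle inequality gives $\rd[\mu_{t'};\mu_{t'}]\leq2\eta$. By theorem \ref{pfr}, some subspace is at distance at most $11\eta$ from $\mu_{t'}$. Hence the function
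$$\varphi(U)=\E\,\rd[\mu_T;U]=H(S_1\bmod U\mid T)+\tfrac12(\dim U-h_B),$$
defined on the subspaces of $W$, has minimum at most $12\eta$.

For two subspaces $U$ and $U'$, the pair $(S_1\bmod U,\ S_1\bmod U')$ determines $S_1\bmod (U\cap U')$, and each of its two members determines $S_1\bmod(U+U')$. The submodularity of entropy gives
$$\varphi(U+U')+\varphi(U\cap U')\leq\varphi(U)+\varphi(U').$$
So the sum of two minimizers of $\varphi$ is a minimizer. Let $U$ be the sum of all the minimizers. Since $S$ is invariant, $G$ permutes the minimizers, and $U$ is $G$-stable.

From $\varphi(U)\leq12\eta$ we get $\dim U\leq h_B+24\eta$. As $h_B\leq H(S_1\bmod U\mid T)+\dim U$, we also get
$$H(S_1\bmod U\mid T)\leq24\eta.$$
If $C$ takes its values in a complement of $U$, it is determined by $S_1+C$ and $S_1\bmod U$. Therefore $H(C\mid S_1+C,\dots,S_B+C)\leq24\eta$.
\end{proof}

\section{Sums of random products of linear forms}\label{sums}

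In this section and the next one, $m/3\leq d\leq2m/3$. The words ``for $m$ large'' refer to a bound which may depend on $\eps$, but not on $d$ or $k$.

\medskip\noindent
Let $V$ be the space of Boolean functions of degree at most $d$ on $\F^m$, modulo those of degree at most $d-1$. It has dimension $v=\binom md$. A basis is given by the monomials $x_\sigma$, where $\sigma$ is a $d$-subset of $\{1,\dots,m\}$. From now on $G=\mathrm{GL}_m(\F)$, acting on $V$ by substitution.

Let $\X\subset V$ be the set of classes of products of $d$ independent linear forms. The space $V$ is the $d$th exterior power of the space of linear forms, so we can identify $\X$ with the set of $d$-dimensional spaces of linear forms. For $\omega,\omega'\in\X$, let $\partial(\omega,\omega')=d-\dim(\omega\cap\omega')$. The group $G$ is transitive on the pairs at any given distance. We put $L=\log|\X|$. Since $\prod_{i\geq1}(1-2^{-i})>1/4$,
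$$\tfrac29m^2\leq d(m-d)\leq L\leq d(m-d)+2\leq\tfrac14m^2+2.$$

Let $W_k$ be the space of maps from $\F^k$ to $V$, with $G$ acting on the values. Its dimension is $K_k=2^kv$. For $P\subset\F^k$, let $W_k(P)$ be the subspace of the maps which vanish outside $P$.

\begin{definition}
A term is a map $1_E\,\omega\in W_k$, where $E$ is a flat of $\F^k$ and $\omega\in\X$. For $w\in W_k$, we denote by $\|w\|$ the least number of terms with sum $w$. The cost of a random vector $S$ of $W_k$ is $c(S)=L\,\E\|S\|$.
\end{definition}

\noindent The function $\|\cdot\|$ is subadditive and $G$-invariant. It is at most the Hamming weight in the basis formed by the terms $1_{\{y\}}x_\sigma$. If $B=2^b$, we identify $W_{k+b}$ with $W_k^B$. Since $\{z\}\times E$ and $\F^b\times E$ are flats,
\begin{equation}\label{blocks}
\|(w_1+w,\dots,w_B+w)\|\leq\|w_1\|+\dots+\|w_B\|+\|w\|.
\end{equation}

\begin{lemma}\label{complement}
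Every $G$-stable subspace of $W_k$ has a complement of the form $W_k(P)$.
\end{lemma}

\begin{proof}
For $i\neq j$, let $e_{ij}$ be the endomorphism of $V$ induced by $x_i\mapsto x_i+x_j$, minus the identity. It sends $x_\sigma$ to $x_{\sigma-i+j}$ if $i\in\sigma$ and $j\notin\sigma$, and to 0 otherwise. The product of the $e_{ji}e_{ij}$ over $i\in\sigma$ and $j\notin\sigma$ is the coordinate projection on $x_\sigma$. Any monomial is sent to any other by a product of maps $e_{ij}$. So $G$ spans $\mathrm{End}(V)$.

It follows that a $G$-stable subspace of $W_k=\F^{2^k}\otimes V$ has the form $U_0\otimes V$. It remains to choose a coordinate subspace of $\F^{2^k}$ complementary to $U_0$.
\end{proof}

We begin with a triangular construction which loses a constant factor. It is a variant of the covering arguments of \cite{KIR,SEL2}.

\begin{lemma}\label{stars}
For $m$ large, there are independent random elements $Z_1,\dots,Z_R$ of $\X$ such that
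$$RL\leq60v\qquad\textrm{and}\qquad H(Z_1+\dots+Z_R)\geq v/2.$$
\end{lemma}

\begin{proof}
Split $\{1,\dots,m\}$ into two parts $A$ and $A'$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. The \emph{star} of a $d$-set $\sigma$ consists of the sets $\sigma-i+j$ with $i\in\sigma\cap A$ and $j\in A'\setminus\sigma$. A $d$-set $\tau$ lies in the stars of exactly $|A\setminus\tau|\cdot|A'\cap\tau|$ sets $\sigma$. For a random $\tau$, both factors have mean at least $(m-1)/6$ and variance at most $m$. So, for $m$ large, both are at least $m/10$ with probability at least $3/4$.

Take $R=\lceil200v/m^2\rceil$, so that $RL\leq60v$. The stars of $R$ random sets cover on average at least $\frac34(1-e^{-2})v>v/2$ sets. Fix $\sigma_1,\dots,\sigma_R$ whose stars cover at least $v/2$ sets. Assign each covered set $\tau$ to one index $s$ such that $\tau$ is in the star of $\sigma_s$, and give it an independent uniform bit $a_\tau$. Put $a_{s,i,j}=a_\tau$ if $\tau=\sigma_s-i+j$ is assigned to $s$, and $a_{s,i,j}=0$ otherwise. Define
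$$Z_s=\prod_{i\in\sigma_s\cap A}\Big(x_i+\sum_{j\in A'\setminus\sigma_s}a_{s,i,j}\,x_j\Big)\prod_{j\in\sigma_s\cap A'}x_j.$$
These are independent random elements of $\X$. If $\tau$ is covered, the coefficient of $x_\tau$ in $\sum_sZ_s$ is $a_\tau$ plus a function of the bits $a_{\tau'}$ with $|\tau'\cap A|>|\tau\cap A|$. Hence $\sum_sZ_s$ determines all the bits $a_\tau$.
\end{proof}

In the rest of this section, $\gamma=1/480$ and $\zeta=2^{-(1-\gamma)L}$.

\begin{lemma}\label{one}
Let $X$ be uniform on $\X$. Let $N$ be a sum of at most $v/(4L)$ uniform elements of $\X$, independent of each other and of $X$. Let $\pi$ be the conditional law of $X$ given $X+N$. Then, for $m$ large,
$$\Pr(\pi(X)\geq\zeta)\geq\gamma.$$
\end{lemma}

\begin{proof}
Put $\iota=I(X;X+N)=H(X+N)-H(N)$. Let $Z$ be a random element of $\X$ and let $g$ be uniform on $G$, with $Z$, $g$ and $N$ independent. Since $N$ is invariant and $gZ$ is uniform on $\X$,
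$$H(Z+N)=H(gZ+N\mid g)\leq H(X+N).$$
For independent random vectors we have $H(N+Z+Z')-H(N+Z')\leq H(N+Z)-H(N)$ (see \cite{KV}). With the elements $Z_s$ of lemma \ref{stars}, and since $H(N)\leq v/4$, we get
$$\frac v4\leq H\Big(N+\sum_sZ_s\Big)-H(N)\leq\sum_s\big(H(N+Z_s)-H(N)\big)\leq R\iota.$$
So $\iota\geq L/240=2\gamma L$. On the other hand,
$$\iota=\E\log\big(2^L\pi(X)\big)\leq\gamma L+L\Pr(\pi(X)\geq\zeta),$$
and the lemma follows.
\end{proof}

For $0\leq r\leq\min(d,m-d)$, let $M_r(\omega,\cdot)$ be the uniform law on the elements of $\X$ at distance $r$ from $\omega$. We need an expansion property of this kernel on small sets.

\begin{lemma}\label{expansion}
Let $0<\eps\leq1/2$ and $\beta=\eps\gamma/3$. Let $\phi$ and $\psi$ be nonnegative functions on $\X$ of Euclidean norm at most 1, and assume that $\psi$ is supported on at most $1/\zeta$ points. Then, for $m$ large and $r\geq\eps m$,
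$$\sum_{\omega,\omega'}\phi(\omega)M_r(\omega,\omega')\psi(\omega')\leq2^{-\beta L}.$$
\end{lemma}

\begin{proof}
For a space $Q$ of linear forms of dimension $m-d$, let $\X_Q\subset\X$ be the set of its complements. These are the graphs of the linear maps from a fixed complement to $Q$. So $\X_Q$ is identified with the group of $d\times(m-d)$ matrices, and $\partial$ becomes the rank of the difference. We have $|\X_Q|\geq|\X|/4$.

Let $M_r^Q$ be the kernel on $\X_Q$ which adds a uniform matrix of rank $r$, extended by zero to $\X\times\X$. Its average over $Q$ is $G$-invariant and supported on the pairs at distance $r$. Comparing total masses, we find
$$M_r=\frac{|\X|}{|\X_Q|}\,\E_QM_r^Q\leq4\,\E_QM_r^Q.$$

Fix $Q$. Let $M'$ be the kernel on $\X_Q$ which adds the product of two independent uniform matrices, of sizes $d\times r$ and $r\times(m-d)$. With probability at least $1/16$ both have rank $r$, and then their product is uniform among the matrices of rank $r$. So $M_r^Q\leq16M'$ entrywise.

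The eigenvalue of $M'$ on the character indexed by a matrix $\xi$ is $2^{-r\,\mathrm{rank}(\xi)}$. Let $\psi_Q$ be the restriction of $\psi$ to $\X_Q$. By the Cauchy--Schwarz inequality, each coefficient of $\psi_Q$ in the orthonormal basis of characters has square at most $1/(\zeta|\X_Q|)\leq4\cdot2^{-\gamma L}$. There are at most $2^{jm}$ matrices of rank at most $j$. Taking $j=\lfloor\gamma L/(2m)\rfloor$, we get
$$\|M'\psi_Q\|_2^2\leq4\cdot2^{jm-\gamma L}+2^{-2r(j+1)}\leq4\cdot2^{-\gamma L/2}+2^{-\eps\gamma L}\leq5\cdot2^{-\eps\gamma L}.$$
The sum in the statement is therefore at most $64\sqrt5\cdot2^{-\eps\gamma L/2}$, which is less than $2^{-\beta L}$ for $m$ large.
\end{proof}

By lemma \ref{one}, one noisy observation of $X$ carries a small part of its entropy. We now show that many observations, with little noise in common, carry almost all of it. Combining observations with small overlap is an idea of Reeves and Pfister \cite{RP} and of Abbe and Sandon \cite{AS}. We control the overlap with a form of Shearer's inequality, as in \cite{GLSS}.

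\begin{lemma}\label{many}
For every $\eps>0$ there is $J_0\geq1$ such that the following holds for $m$ large. Let $X,X_1,X_2,\dots$ be independent and uniform on $\X$. Let $t\geq1$ and $J\geq J_0t$. Let $A_1,\dots,A_J$ be sets of at most $v/(4L)$ indices, such that each index lies in at most $t$ of them. If $Y_j=X+\sum_{i\in A_j}X_i$, then
$$H(X\mid Y_1,\dots,Y_J)\leq\eps L.$$
\end{lemma}

\begin{proof}
It is enough to prove the bound $11\eps L$ for $\eps\leq1/2$. For any random variable $\Theta$, data processing and the independence of the $X_i$ give
$$I(\Theta;Y_j\mid X)\leq I\big(\Theta;(X_i)_{i\in A_j}\mid X\big)\leq\sum_{i\in A_j}I(\Theta;X_i\mid X,X_1,\dots,X_{i-1}).$$
Summing over $j$ and using the chain rule, we obtain
\begin{equation}\label{shearer}
\sum_{j=1}^JI(\Theta;Y_j\mid X)\leq t\,H(\Theta).
\end{equation}

Let $Y=(Y_1,\dots,Y_J)$ and let $X'$ be a conditionally independent copy of $X$ given $Y$. The law of $(X,X')$ is $G$-invariant. So $\partial(X,X')$ is independent of $X$, and the law of $X'$ given $X$ is $\sum_rp_rM_r(X,\cdot)$, where $p_r=\Pr(\partial(X,X')=r)$. Let $\pi_j$ be the conditional law of $X$ given $Y_j$. We consider the events
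$$F=\{\partial(X,X')\geq\eps m\},\qquad F_j=\{\pi_j(X)\geq\zeta\},\qquad F_j'=F\cap\{\pi_j(X')\geq\max(\pi_j(X),\zeta)\}.$$
The triples $(X,X',Y)$ and $(X',X,Y)$ have the same law, so
\begin{equation}\label{swap}
\Pr(F\cap F_j)\leq2\Pr(F_j').
\end{equation}

Let $q_j$ be the probability of $F_j'$ under the law of $(X,X',Y_j)$ which keeps the marginals $(X,X')$ and $(X,Y_j)$ but makes $X'$ and $Y_j$ independent given $X$. When $\pi_j(\omega')\geq\pi_j(\omega)$ we have $\pi_j(\omega)\leq\sqrt{\pi_j(\omega)\pi_j(\omega')}$. Hence
$$q_j\leq\sum_{r\geq\eps m}p_r\,\E\sum_{\omega,\omega'}\sqrt{\pi_j(\omega)}\,M_r(\omega,\omega')\sqrt{\pi_j(\omega')}\,1_{\{\pi_j(\omega')\geq\zeta\}}\leq2^{-\beta L}$$
by lemma \ref{expansion}. The relative entropy of the true law with respect to this modified law is $I(X';Y_j\mid X)$. Applying data processing to the indicator of $F'_j$, we get
$$I(X';Y_j\mid X)\geq\beta L\Pr(F_j')-1.$$
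By (\ref{shearer}) with $\Theta=X'$,
\begin{equation}\label{rare}
\frac1J\sum_j\Pr(F_j')\leq\frac1\beta\Big(\frac tJ+\frac1L\Big).
\end{equation}

The event $F_j$ is determined by $(X,Y_j)$, and $F$ is independent of $X$. So $I(1_F;1_{F_j})\leq I(1_F;Y_j\mid X)$. Lemma \ref{one} and Pinsker's inequality give
$$\gamma\Pr(F)\leq\Pr(F)\Pr(F_j)\leq\Pr(F\cap F_j)+\sqrt{I(1_F;Y_j\mid X)}.$$
We average over $j$ and use (\ref{swap}), (\ref{rare}), and (\ref{shearer}) with $\Theta=1_F$:
$$\gamma\Pr(F)\leq\frac2\beta\Big(\frac tJ+\frac1L\Big)+\sqrt{\frac tJ}.$$
Thus $\Pr(F)\leq\eps$ when $J_0$ and $m$ are large.

An element of $\X$ at distance at most $r$ from $X'$ is spanned by $r$ vectors and the common kernel of $r$ linear functionals on $X'$. So there are at most $2^{2rm}$ such elements. We conclude that
$$H(X\mid Y)=H(X\mid Y,X')\leq H(X\mid X')\leq1+\eps L+2\eps m^2\leq11\eps L$$
for $m$ large.
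\end{proof}

We can now build random vectors whose entropy is close to their cost and is a fixed fraction of the dimension.

\begin{proposition}\label{source}
For every $0<\eps\leq1/2$ there is $0<\rho\leq1$ such that the following holds for $m$ large. If $k\geq\eps m$ and $P\subset\F^k$ has at least $\eps2^k$ points, there is a random vector $C$ of $W_k(P)$ with
$$H(C)\geq(1-\eps)\,c(C)\qquad\textrm{and}\qquad H(C)\geq\rho K_k.$$
\end{proposition}

\begin{proof}
Put $e=\lceil2/\eps\rceil$, $t=2^e$ and $h=\lfloor v/(4L)\rfloor$. Let $J=2^s$ be the least power of 2 with $J\geq J_0t$, where $J_0$ is given by lemma \ref{many}. Take a maximal family $E_1,\dots,E_R$ of flats of dimension $s$ contained in $P$, such that any two of them share fewer than $t$ points and each point lies in at most $h$ of them. Note that $R\leq2^kh\leq2^{k+m}$.

We claim that at least half of the points of $P$ lie in exactly $h$ of these flats. Otherwise the set $P'$ of the other points of $P$ has density at least $\eps/2$ in $\F^k$. Let $\phi:\F^s\to\F^k$ be a uniform affine map.
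\begin{itemize}
\item By $s$ applications of the Cauchy--Schwarz inequality, the image of $\phi$ lies in $P'$ with probability at least $(\eps/2)^J$.
\item The map $\phi$ fails to be injective with probability at most $J2^{-k}$.
\item If the image shares at least $t$ points with $E_i$, then $\phi$ sends $e+1$ affinely independent points into $E_i$. This happens for some $i$ with probability at most $2^{k+m}(J^22^{-k})^{e+1}\leq J^{2e+2}2^{-m}$.
\end{itemize}
For $m$ large, the first probability exceeds the sum of the other two. So the family can be enlarged, a contradiction.

Counting incidences, we get $RJ\geq\eps2^kh/2$. Since $hL\geq v/5$ for $m$ large, $RL\geq\eps K_k/(10J)$. Let
$$C=\sum_{i=1}^R1_{E_i}X_i,$$
where the $X_i$ are independent and uniform on $\X$. Then $c(C)\leq RL$. For each $i$, lemma \ref{many} applies to $X_i$ and to the $J$ values of $C$ on $E_i$, and gives $H(X_i\mid C)\leq\eps L$. Hence
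$$H(C)=RL-H(X_1,\dots,X_R\mid C)\geq(1-\eps)RL,$$
and we can take $\rho=\eps/(20J)$.
\end{proof}

\section{Proof of theorem \ref{layer}}

For a random vector $S$ of $W_k$, we define
$$\kappa(S)=\frac{c(S)}{K_k}\qquad\textrm{and}\qquad\delta(S)=1-\frac{H(S)}{K_k}.$$
Replacing $S$ by $gS$, with $g$ uniform on $G$ and independent of $S$, makes it invariant. This does not change $\kappa$ and does not increase $\delta$.

With the notation of section \ref{general} and $B=2^b$, let $S^*=(S_1+C,\dots,S_B+C)$, a random vector of $W_{k+b}$. By (\ref{blocks}),
\begin{equation}\label{step}
H(S^*)=BH(S)+I_B(C)\qquad\textrm{and}\qquad c(S^*)\leq B\,c(S)+c(C).
\end{equation}
We use this construction twice: first to make $\delta$ a small constant, then to make it polynomially small.

\begin{proposition}\label{coarse}
Let $0<\eps\leq1/4$. For $m$ large, there are $k\leq2\eps m$ and an invariant random vector $S$ of $W_k$ such that
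$$\kappa(S)\leq\frac1{1-2\eps}\qquad\textrm{and}\qquad\delta(S)\leq2\eps.$$
\end{proposition}

\begin{proof}
Let
$$\Phi_k=\frac1{K_k}\max_S\big(H(S)-(1-2\eps)c(S)\big),$$
where $S$ runs over the random vectors of $W_k$. We have $0\leq\Phi_k\leq1$, and (\ref{step}) with $C=0$ shows that $\Phi_k$ is non-decreasing. Let $\rho$ be given by proposition \ref{source}, and put $\eta_0=\eps\rho/30$ and $a=\lceil1/\eta_0\rceil$. For $m$ large, the pigeonhole principle gives $k$ such that
$$\eps m\leq k\leq2\eps m\qquad\textrm{and}\qquad\Phi_{k+a}-\Phi_k\leq2^{-a}\eta_0.$$
Write $K=K_k$, and let $S$ be an invariant random vector which attains $\Phi_k$. Since $\Phi_k\geq0$, we have $\kappa(S)\leq1/(1-2\eps)$.

As $K\geq h_1\geq h_2\geq h_4\geq\dots\geq h_{2^a}\geq0$, there is $B=2^b$ with $b<a$ and $h_B-h_{2B}\leq\eta_0K$. Let $U$ be the subspace given by lemma \ref{stable}, and let $W_k(P)$ be a complement of $U$ (lemma \ref{complement}).

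Suppose that $|P|\geq\eps2^k$, and take $C$ as in proposition \ref{source}. By (\ref{step}),
\begin{eqnarray*}
\eta_0K\ \geq\ BK(\Phi_{k+b}-\Phi_k)&\geq&I_B(C)-(1-2\eps)c(C)\\
&\geq&\Big(1-\frac{1-2\eps}{1-\eps}\Big)H(C)-24\eta_0K\\
&\geq&(\eps\rho-24\eta_0)K\ =\ 6\eta_0K,
\end{eqnarray*}
which is impossible. So $|P|<\eps2^k$, and
$$K-H(S)\leq K-h_B\leq K-\dim U+24\eta_0K=|P|v+24\eta_0K\leq2\eps K,$$
that is, $\delta(S)\leq2\eps$.
\end{proof}

We put $\alpha=1/1000$ and $\Psi(S)=\kappa(S)+360\,\alpha^{-1}\delta(S)^\alpha$.

\begin{lemma}\label{fine}
Let $S$ be an invariant random vector of $W_k$, and write $\delta=\delta(S)$. Assume that $0<\delta\leq4^{-1000}$ and $\Psi(S)\leq2$. Then there are $k^*\leq k+\frac1{10}\log(1/\delta)$ and an invariant random vector $S^*$ of $W_{k^*}$ such that
$$\Psi(S^*)\leq\Psi(S)\qquad\textrm{and}\qquad\delta(S^*)\leq\delta-\tfrac18\delta^{11/10}.$$
\end{lemma}

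\begin{proof}
Write $K=K_k$, $\kappa=\kappa(S)$, $\kappa^*=\kappa(S^*)$ and $\delta^*=\delta(S^*)$. The function $\delta\mapsto\delta^\alpha$ is concave, and $S^*$ can be made invariant afterwards. So it is enough to find $S^*$ with
\begin{equation}\label{goal}
\delta-\delta^*\geq\tfrac18\delta^{11/10}\qquad\textrm{and}\qquad\kappa^*-\kappa\leq360\,\delta^{\alpha-1}(\delta-\delta^*).
\end{equation}
Let $B=2^b$ be the largest power of 2 with $B\leq\delta^{-1/10}$. Put $D_j=K-h_{2^j}$. This sequence is non-decreasing and $D_0=\delta K$.
\begin{itemize}
\item Suppose that $D_{j+1}\geq1.01D_j$ for all $j<b$. Since $1.01>2^{1/100}$,
$$D_b\geq B^{1/100}D_0\geq\tfrac12\delta^{-\alpha}D_0.$$
Let $C$ be one more independent copy of $S$, and take $S^*=(S_1+C,\dots,S_B+C)$ in $W_{k+b}$. By (\ref{easy}), and since $\delta^{-\alpha}\geq4$,
$$I_B(C)\geq D_b-D_0\geq\tfrac14\delta^{1-\alpha}K.$$
So (\ref{step}) gives $\delta-\delta^*\geq\delta^{1-\alpha}/(4B)$ and $\kappa^*-\kappa\leq\kappa/B\leq2/B$. This implies (\ref{goal}).

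\item Suppose that $D_{j+1}-D_j<D_j/100$ for some $j<b$. We apply lemma \ref{stable} with $2^j$ copies, and let $W_k(P)$ be a complement of the subspace it gives. Its dimension $u=|P|v$ satisfies $u\geq0.76D_j$. Let $C$ be the random vector of $W_k(P)$ whose values on $P$ are independent copies of the sum in lemma \ref{stars}. Then $H(C)\geq u/2$ and $c(C)\leq60u$. By (\ref{easy}) and lemma \ref{stable},
$$B\,I_1(C)\geq I_{2^j}(C)\geq\frac u2-0.24D_j\geq\frac u6.$$
Take $S^*=S_1+C$ in $W_k$. Then
$$\delta-\delta^*\geq\frac u{6BK}\geq\frac\delta{8B}\qquad\textrm{and}\qquad\kappa^*-\kappa\leq\frac{60u}K\leq360B(\delta-\delta^*).$$
Since $B\leq\delta^{-1/10}\leq\delta^{\alpha-1}$, we again have (\ref{goal}).
\end{itemize}
In both cases $k^*\leq k+b$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{layer}]
The function $f$ defines an element $w$ of $W_k$. Since $L\geq d(m-d)$, it is enough to show that
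\begin{equation}\label{target}
L\|w\|\leq(1+\eps)K_k\qquad\textrm{for all }w\in W_k.
\end{equation}
We may assume that $\eps\leq1$. Choose $\eps'>0$ so small that
$$4\eps'\leq\eps,\qquad2\eps'\leq4^{-1000},\qquad\frac1{1-2\eps'}+360\,\alpha^{-1}(2\eps')^\alpha\leq1+\frac\eps2.$$
We start from the random vector given by proposition \ref{coarse} for $\eps'$, and we apply lemma \ref{fine} as long as $\delta>m^{-5}$. Each application multiplies $\delta$ by at most $1-\frac18m^{-1/2}$ and adds at most $\frac12\log m$ variables. So there are $O(\sqrt m\log m)$ applications, and they add $o(m)$ variables in all. For $m$ large, we obtain $k'\leq3\eps'm$ and a random vector $S$ of $W_{k'}$ with
$$\kappa(S)\leq\Psi(S)\leq1+\frac\eps2\qquad\textrm{and}\qquad\delta(S)\leq m^{-5}.$$

By Marton's coupling inequality \cite{MAR}, a random vector of $\F^K$ with entropy $(1-\delta)K$ can be coupled with a uniform vector so that their expected Hamming distance is at most $K\sqrt\delta$. So, if $\Gamma$ is uniform on $W_{k'}$,
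$$c(\Gamma)\leq c(S)+LK_{k'}m^{-5/2}\leq\Big(1+\frac\eps2+o(1)\Big)K_{k'}.$$

Let $B=2^{k-k'}$, so that $B\geq2^{\eps'm}$, and write $w=(w_1,\dots,w_B)$ with $w_i\in W_{k'}$. Each $w_i+\Gamma$ is uniform on $W_{k'}$. Applying (\ref{blocks}) to $w_i=(w_i+\Gamma)+\Gamma$ and taking expectations, we get
$$L\|w\|\leq(B+1)\,c(\Gamma)\leq\Big(1+\frac1B\Big)\Big(1+\frac\eps2+o(1)\Big)K_k.$$
This gives (\ref{target}) for $m$ large.
\end{proof}

\section{Bounds on $\ell(n)$}

The lower bound is the usual sphere-covering argument.

\begin{proposition}\label{lower}
The proportion of Boolean functions of $n$ variables with
$$\ell(f)\leq\frac{2^n-n}{n^2/4+n+3}$$
is at most $2^{-n}$.
\end{proposition}

\begin{proof}
There are at most $4\cdot2^{j+j(n-j)}$ flats of codimension $j$. So the indicators of flats, together with the zero function, number at most $2^{n^2/4+n+3}$. Hence at most $2^{r(n^2/4+n+3)}$ functions have length at most $r$.
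\end{proof}

\begin{proposition}\label{upper}
We have $$\ell(n)\leq(4+o(1))\frac{2^n}{n^2}.$$
\end{proposition}

\begin{proof}
Fix $0<\eps\leq1$. Let $m=\lfloor n/(1+\eps)\rfloor$ and $k=n-m$, so that $k\geq\eps m$. We view $f$ as a function on $\F^k\times\F^m$, and we remove its part of degree $d$ in $x$ successively for $d=m,m-1,\dots,0$.

If $|d-m/2|\leq m^{2/3}$, we use theorem \ref{layer}. Each function $1_E(y)\lambda_1(x)\cdots\lambda_d(x)$ is the indicator of a flat, and $d(m-d)\geq m^2/4-m^{4/3}$.

Otherwise we use at most $2^k\binom md$ of the functions $1_{\{y\}}x_\sigma$, which are also indicators of flats. By Hoeffding's inequality, the sum of $\binom md$ over these values of $d$ is at most $2^{m+1}\exp(-2m^{1/3})$.

After the step $d=0$ the function is zero. Therefore
$$\ell(f)\leq\frac{(1+\eps)2^n}{m^2/4-m^{4/3}}+2^{n+1}\exp(-2m^{1/3})=\big(4(1+\eps)^3+o(1)\big)\frac{2^n}{n^2},$$
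and $\eps$ is arbitrary.
\end{proof}

\noindent Propositions \ref{lower} and \ref{upper} together prove theorem \ref{main}.

\medskip
\begin{remark}
The proof gives no efficient way to find a short representation. The convergence it yields is very slow, and we have not tried to optimize the constants.
\end{remark}

\section{Calculation of the size of XOR--AND--XOR circuits}

An XOR--AND--XOR circuit has three layers of gates of unbounded fan-in. The gates of the first layer compute affine functions of the variables. Those of the second layer compute products of gates of the first layer. The output gate computes a sum of gates of the second layer. Let $s(n)$ be the least integer such that every Boolean function of $n$ variables has such a circuit with at most $s(n)$ gates in all.

The length $\ell(f)$ counts only the second layer. The next lemma shows that the first layer can be made negligible.

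\begin{lemma}\label{forms}
For $m$ large, there is a set $\Lambda$ of at most $2^{3m/4+1}$ linear forms on $\F^m$ such that every space $Q$ of linear forms with $\dim Q\geq m/3$ is spanned by $Q\cap\Lambda$.
\end{lemma}

\begin{proof}
Put each linear form in $\Lambda$ independently with probability $2^{-m/4}$. By Markov's inequality, $|\Lambda|\leq2^{3m/4+1}$ with probability at least $1/2$. If $Q\cap\Lambda$ does not span $Q$, then $\Lambda$ misses the complement in $Q$ of a hyperplane of $Q$. This complement is a flat with at least $2^{m/3-1}$ points. There are at most $2^{m^2}$ flats, so this happens for some $Q$ with probability at most $2^{m^2}\exp(-2^{m/12-1})$, which tends to 0.
\end{proof}

\begin{corollary}
We have $$s(n)=(4+o(1))\frac{2^n}{n^2}.$$
\end{corollary}

\begin{proof}
A gate of the second layer computes 0 or the indicator of a flat, so $s(n)\geq\ell(n)$.

For the upper bound, we follow the proof of proposition \ref{upper}. The class of $\lambda_1\cdots\lambda_d$ in $V$ depends only on the span of the $\lambda_i$. So, each time theorem \ref{layer} is used, we can choose the $\lambda_i$ in the set $\Lambda$ of lemma \ref{forms}. The first layer then needs only the affine functions of $y$, the variables $x_i$ and the elements of $\Lambda$. These are at most $2^{k+1}+m+2^{3m/4+1}=o(2^n/n^2)$ gates.
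\end{proof}

\end{document}
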